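\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\Hf}{H_{\rm free}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Which linear sketch is best for PCA?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large data matrices are often stored only through a sketch, a short list of linear measurements. The accuracy of principal component analysis (PCA) after sketching is known exactly for several row projections. For general linear sketches, the known limits involve unspecified constants. We find the exact limits in the spiked model. Our results (1) cover every linear map of the data and every well-conditioned Gaussian noise covariance, and (2) hold over all estimators. We show that (a) the best accuracy of a sketch is given by a matrix fixed-point equation, and a spectral method attains it with a subspace of bounded dimension, (b) every sketch has a sharp detection threshold, (c) under white noise, PCA after an orthogonal projection of the rows is optimal among all linear sketches of the same size and all estimators, and (d) for estimating both singular vectors, sampling entries is as good as any linear sketch. The proofs rest on integration by parts under the posterior and require no structure in the sketch.
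\end{abstract}

\section{Introduction}

Many data sets are too large to keep and must be summarized as they arrive. A common summary is a \emph{linear sketch}: $m$ linear measurements $L(Y)$ of the $n\times p$ data matrix $Y$, chosen before the data are seen. A linear sketch can be updated entry by entry and merged across machines. The principal components must then be estimated from the sketch alone (Figure~\ref{fig}).

\begin{figure}[h]
\centering
\fbox{\strut Data matrix $Y$} $\longrightarrow$
\fbox{\strut Any linear map $L(Y)\in\R^m$} $\longrightarrow$
\fbox{\strut Any estimator}
\caption{The class of methods studied in this paper.}\label{fig}
\end{figure}

There is much freedom in the choice of $L$. One can project the rows, project both rows and columns, store a pair of one-sided projections, sample entries, or give each data point its own projection. Yang, Liu, Dobriban and Woodruff \cite{YLDW} computed the accuracy of PCA on $SY$ for five families of matrices $S$, and found the orthogonal ones to be the best of these. They listed the sketches used in streaming as future work. Their comparison also raises a more basic question. Could some other linear map, or some other estimator, do better with the same number of measurements? Bounds up to constants cannot decide this, because the methods differ by constants.

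We answer this question. For an arbitrary linear sketch we compute the best achievable accuracy and the detection threshold (Theorems~\ref{t:main} and~\ref{t:det}). We then optimize over sketches. Under white noise, the accuracy found in \cite{YLDW} for orthogonal projections is the exact limit of all linear sketching, and only row projections reach it (Theorem~\ref{t:best}). When the goal is a low-rank approximation, every linear sketch is matched by one that reads entries of $Y$ (Theorem~\ref{t:entry}).

\subsection{Related work}

Exact asymptotics in the spiked model are available for particular algorithms: PCA after row projections \cite{YLDW}, the randomized SVD \cite{Rom}, and PCA of linearly transformed samples \cite{DLS}. Single-pass algorithms based on two-sided sketches are developed in \cite{CW,TYUC17,TYUC19}.

The closest result on general linear sketches is due to Li and Woodruff \cite{LW}. In our normalization, they show that detecting a spike of strength $d$ takes at least $c\,p^2/d^4$ measurements, for an unspecified $c>0$. We show that the threshold for consistent detection has $c=1$, and we find the accuracy above it. Lower bounds up to constants or logarithms are also known for adaptive measurements \cite{KW} and for mergeable summaries \cite{PX}.

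Bayes-optimal limits for spiked matrices have been found for white noise \cite{Mio}, for independent entries with unequal variances \cite{BR,GKKZ}, for the matrix tensor product model \cite{Ree}, and for separable covariance \cite{ZM}. These works allow priors more general than ours, but they rely on the structure of the noise. An arbitrary sketch has no such structure. To our knowledge, the limits for an arbitrary sketch, or for an arbitrary noise covariance, are new.

We borrow several tools. Our estimator uses a version of the Bethe Hessian \cite{SKZ}; related matrices appear in \cite{PKK,MKK,ZM}. Our fixed-point equation is a matrix Dyson equation \cite{HRS}, and the operator that controls its stability comes from \cite{AEK}. We compare random matrices with their free models using \cite{BBvH}; see \cite{BCSvH} for applications of that theory to outliers. The new step is the observation that the posterior score is linear up to a bounded error, for every sketch (Lemma~\ref{l:stein}). It turns a spectral calculation into a bound on all estimators.

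\section{Linear sketches in PCA}

We use the model and normalization of \cite{YLDW}:
\[
Y=\sum_{i=1}^k d_iw_iu_i^\top+X .
\]
Here $(w_i)$ and $(u_i)$ are independent, uniformly distributed orthonormal frames in $\R^n$ and $\R^p$. The noise $\sqrt n X$ is an independent centered Gaussian matrix with covariance operator $\cC$ on $\R^{n\times p}$. We call it \emph{white} if $\cC=I$. Put $\gamma=p/n$. For a fixed $\tau>0$ we assume
\[
\tau\le\gamma\le\tau^{-1},\qquad k\le\tau^{-1},\qquad 0<d_i\le\tau^{-1},\qquad \tau I\preceq\cC\preceq\tau^{-1}I .
\]
A \emph{sketch of size $m$} is a linear map $L:\R^{n\times p}\to\R^m$ of rank $m$. Its relative size is $\xi=m/(np)$. Estimators see $L(Y)$, know $L$, $\cC$ and the $d_i$, and may be randomized.

Limits are taken as $n\to\infty$ along arbitrary sequences satisfying these assumptions. The results are therefore uniform in $L$, and they apply to random sketches by conditioning.

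After whitening, the measurements are inner products with matrices $A_1,\dots,A_m$:
\[
(L\cC L^*)^{-1/2}L(Y)=\big(\ip{A_j}{Y}\big)_{j\le m}.
\]
We define
\begin{equation}\label{e:K}
K(Y)=\sum_j\ip{A_j}{Y}A_j,\qquad \Phi(R)=\sum_jA_jRA_j^\top,\qquad \Phi^*(R)=\sum_jA_j^\top RA_j .
\end{equation}
Thus $K=\cC^{-1/2}P\cC^{-1/2}$, where $P$ is the orthogonal projection onto the range of $\cC^{1/2}L^*$. Under white noise, $K$ is a projection of rank $m$.

\subsection{Heuristics}

Take one spike. Write $a=\sqrt n\,w$, $b=\sqrt p\,u$ and $\lambda=d^2/p$, and treat $\theta=(a,b)$ as a standard Gaussian vector. The negative log-posterior is a quartic polynomial in $\theta$. Its gradient contains the cubic terms $\lambda\Phi(bb^\top)a$ and $\lambda\Phi^*(aa^\top)b$. At a typical $\theta$ we may replace $bb^\top$ and $aa^\top$ by their means, whatever the sketch is. The gradient then becomes $H\theta$, where
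\begin{equation}\label{e:H}
H=\begin{pmatrix}I+\lambda\Phi(I)&-\sqrt{\lambda n}\,K(Y)\\[2pt]-\sqrt{\lambda n}\,K(Y)^\top&I+\lambda\Phi^*(I)\end{pmatrix}.
\end{equation}
So away from the kernel of $H$, the posterior looks like a centered Gaussian with precision $H$. No direction of this part of $\theta$ can be estimated, and its squared length is the trace of $H^{-1}$ over the bulk of the spectrum. The rest of $\theta$ must lie near the kernel of $H$, which we can compute. This remainder is the recoverable part of the signal.

With white noise and no sketching, $H$ is singular exactly when $Y$ has the squared singular value $(1+d^2)(1+\gamma/d^2)$. This is the classical outlier location, so the method then reduces to PCA.

\subsection{Key takeaways}

Table~\ref{tab} evaluates our formulas for several sketches. Under white noise, the main conclusions are as follows.

\begin{enumerate}
\item {\bf Row projections cannot be beaten.} No linear sketch and no estimator recovers $u_i$ more accurately than PCA after an orthogonal projection of the rows.
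\item {\bf Detection costs $p^2/d^4$ measurements.} The leading constant is one, and the count does not depend on $n$.
\item {\bf Only the rank of $S$ matters.} For a row sketch $SY$, the losses of non-orthogonal matrices found in \cite{YLDW} are due to the estimator. Whitening removes them.
\item {\bf Entries suffice.} General linear measurements give no advantage over a well-chosen set of entries, even when both singular vectors are wanted.
\end{enumerate}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{lccc}
\toprule
Sketch&Size $\xi$&Detection threshold&Accuracy $q_u$\\
\midrule
$SY$&$\xi_1$&$\xi d^4=\gamma$&$\dfrac{(\xi-\gamma/d^4)_+}{\xi+\gamma/d^2}$\\
$SYS'^\top$&$\xi_1\xi_2$&$\xi d^4=\gamma$&$\dfrac{(\xi-\gamma/d^4)_+}{\xi_1+\gamma/d^2}$\\
Uniformly sampled entries&$\xi$&$\xi^2d^4=\gamma$&$\dfrac{(\xi-\gamma/(\xi d^4))_+}{\xi+\gamma/d^2}$\\
$(SY,\,YS'^\top)$&$\xi_1+\xi_2-\xi_1\xi_2$&see \eqref{e:pairrho}&see \eqref{e:pair}\\
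\bottomrule
\end{tabular}
\caption{Best possible performance under white noise. The ranks of $S$ and $S'$ are $\xi_1n$ and $\xi_2p$.}\label{tab}
\end{table}

\subsection{How to use the results?}

Suppose the noise is white and we want squared overlap $q\in(0,1)$ with a component of strength $d$. By Theorem~\ref{t:best}, the number of measurements that is necessary and sufficient is asymptotic to
\[
m=\frac{p^2\,(1+qd^2)}{(1-q)\,d^4},
\]
provided that this is less than $np$. One should spend them on $m/p$ orthogonal combinations of the rows. If the sketch is dictated by the application, or the noise is not white, the steps below give its accuracy and an estimator that attains it.

\subsection{Details}\label{s:det}

Fix a strength $d$, and put $\lambda=d^2/p$ and $f(x)=x/(1+x)$.

\begin{enumerate}
\item Find the largest positive semidefinite solution of
\begin{equation}\label{e:fp}
Q_w=f\big(\lambda\Phi(Q_u)\big),\qquad Q_u=f\big(\lambda\Phi^*(Q_w)\big).
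\end{equation}
Since $f$ is operator monotone, the iterates started from identity matrices decrease to this solution. Write $Q=\diag(Q_w,Q_u)$.
\item Compute the \emph{accuracies} and the \emph{signal-to-noise ratio}
\[
q_w=\frac{\tr Q_w}{n},\qquad q_u=\frac{\tr Q_u}{p},\qquad \rho=\lambda\|\Phi\| .
\]
Here $\|\Phi\|$ is the norm of $\Phi$ as a map between symmetric matrices with the Frobenius norm.
\item For a small $\eta>0$, let $\Pi_0$ be the spectral projection of the matrix $H$ in \eqref{e:H} for the interval $[-\eta,\eta]$.
\item Let $\cV\subset\R^{n+p}$ be spanned by the eigenvectors of $\Pi_0Q^2\Pi_0$ with eigenvalues above $16\eta$. Let $\cV_w\subset\R^n$ and $\cV_u\subset\R^p$ be its two coordinate projections, and let $\Pi_w,\Pi_u$ be the orthogonal projections onto them.
\end{enumerate}

\begin{theorem}[Accuracy of an arbitrary sketch]\label{t:main}
Fix $i\le k$ and carry out these steps with $d=d_i$.
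\begin{enumerate}
\item[(i)] Let $\Pi$ be an orthogonal projection of rank $o(n)$ on $\R^p$, computed from the sketch by any method. Then $|\Pi u_i|^2\le q_u+o_P(1)$. In particular, every unit vector estimator satisfies $\ip{\hat u}{u_i}^2\le q_u+o_P(1)$. The same holds for $w_i$ and $q_w$.
\item[(ii)] For every $\varepsilon>0$ there are $\eta>0$ and $h<\infty$, depending only on $\varepsilon$ and $\tau$, such that with probability tending to one,
\[
\dim\cV\le h,\qquad |\Pi_ww_i|^2\ge q_w-\varepsilon,\qquad |\Pi_uu_i|^2\ge q_u-\varepsilon .
\]
\item[(iii)] Let $k=1$. Every matrix estimator satisfies $\|\hat A-wu^\top\|_F^2\ge1-q_wq_u-o_P(1)$. Now enlarge the sketch by storing each entry of $Y$ independently with probability $n^{-1/2}$. This changes $q_w$ and $q_u$ by $o_P(1)$. For every $\varepsilon>0$, the enlarged sketch gives unit vectors $\hat w,\hat u$ and a matrix $\hat A$ such that, with probability tending to one,
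\[
\ip{\hat w}{w}^2\ge q_w-\varepsilon,\qquad\ip{\hat u}{u}^2\ge q_u-\varepsilon,\qquad\|\hat A-wu^\top\|_F^2\le1-q_wq_u+\varepsilon .
\]
\end{enumerate}
\end{theorem}

A subspace is needed in (ii) because a sketch may have symmetries. For example, take $n=p$, white noise and $L(Y)=Y+Y^\top$. Then $q_u=(1-2/d^2)_++o(1)$. This sketch cannot tell $u$ from $w$, so no single vector has expected squared overlap above $1/2+o(1)$. Part (iii) shows that a negligible number of extra entries resolves every such ambiguity.

\begin{theorem}[Detection threshold of an arbitrary sketch]\label{t:det}
Let $k=1$.
\begin{enumerate}
\item[(i)] If $\limsup\rho<1$, then $q_w=q_u=0$ for large $n$, and the law of $L(Y)$ is contiguous to that of $L(X)$. In particular, no test for the spike has both error probabilities tending to zero.
\item[(ii)] If $\liminf\rho>1$, then for a small fixed $\eta$ the test $\cV\neq\{0\}$ has both error probabilities tending to zero. Moreover, some unit vector estimator has $\liminf\E\ip{\hat u}{u}^2>0$.
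\end{enumerate}
\end{theorem}

These theorems are proved in Appendices~\ref{a:main} and~\ref{a:det}.

\section{Types of linear sketches}

The noise is white in this section, except in Section~\ref{s:corr}.

\subsection{Row projections}

Let $L(Y)=SY$, where $S$ has rank $\xi n$, and let $\Pi$ project onto the row space of $S$. Then $K(Y)=\Pi Y$, $\Phi(R)=\tr(R)\Pi$ and $\Phi^*(R)=\tr(\Pi R)I$. Equation \eqref{e:fp} reduces to $q_u=f\big(\xi d^2f(d^2q_u)/\gamma\big)$. Its largest solution is
\begin{equation}\label{e:c}
c^2(d,\xi,\gamma)=\frac{(\xi-\gamma/d^4)_+}{\xi+\gamma/d^2}.
\end{equation}
By \cite[Sections 3.1 and 3.4]{YLDW}, this is the limiting squared overlap of PCA after a uniform orthogonal or subsampled randomized Hadamard projection. Their result holds for distinct strengths, for all deterministic frames, and for noise with independent entries of variance $1/n$ and bounded normalized $(4+\varepsilon)$-th moments. It turns out that nothing better is possible.

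\begin{theorem}[The best sketch]\label{t:best}
Every sketch of size $m=\xi np$ satisfies
\[
q_u\le c^2(d,\xi,\gamma),\qquad \rho\le\frac{d^2\sqrt m}{p}.
\]
If $c^2(d,\xi,\gamma)>0$, equality holds in the first bound if and only if $K(Y)=\Pi Y$ for an orthogonal projection $\Pi$ on $\R^n$.

Consequently, suppose that $d_1>\dots>d_k$ are fixed, and that $\gamma$ and $\xi$ converge to $\gamma_0$ and $\xi_0\in(0,1)$. Then for each $i$,
\[
\lim_{n\to\infty}\ \sup_{L,\,\hat u}\ \inf_{(w_l),(u_l)}\ \E\ip{\hat u}{u_i}^2=c^2(d_i,\xi_0,\gamma_0).
\]
The supremum is over all random linear sketches of size at most $m$ that are independent of the data, and all unit vector estimators. The infimum is over deterministic frames. PCA after a uniform orthogonal projection attains the limit for all $i$ at once.
\end{theorem}

The theorem also has a consequence for arbitrary matrices. Suppose a random linear sketch approximates the operator norm of every $n\times n$ matrix within a factor $\alpha$, with failure probability tending to zero. For $n=p$ and $d>1$ we have $\|X\|\to2$ and $\|Y\|\to d+1/d$ \cite{BGN}. So the sketch detects the spike whenever $d+1/d>2\alpha$. Theorems~\ref{t:det} and~\ref{t:best} give
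\[
m\ge\frac{(1-o(1))\,n^2}{(\alpha+\sqrt{\alpha^2-1})^4}.
\]
As $\alpha\downarrow1$, the sketch must be asymptotically as large as the matrix itself.

\subsection{Entry sampling}

Let $L$ store the entries in a set $\Omega$, which we identify with its indicator matrix. Then $Q$ is diagonal, and its entries $x_\alpha$ and $y_\beta$ solve
\begin{equation}\label{e:mask}
x_\alpha=f\Big(\lambda\sum_\beta\Omega_{\alpha\beta}y_\beta\Big),\qquad y_\beta=f\Big(\lambda\sum_\alpha\Omega_{\alpha\beta}x_\alpha\Big).
\end{equation}
Also $\rho=\lambda\|\Omega\|$. If entries are kept independently with probability $\xi$, then $\|\Omega-\xi\mathbf{1}\mathbf{1}^\top\|=O_P(\sqrt n)$. By Corollary~\ref{c:dyson}(c), the sketch then acts like the full matrix with $d^2$ replaced by $\xi d^2$. This gives the third row of Table~\ref{tab}.

Row projections are poor for low-rank approximation, since they have $q_w\le\xi$. The next result reduces the design problem for this goal to the scalar equations \eqref{e:mask}.

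\begin{theorem}[Entries suffice]\label{t:entry}
Fix $d$. For every sketch $L$ of size $m$ there is a set $\Omega$ of at most $m$ entries such that
\[
q_w(\Omega)\ge q_w(L)-Cn^{-1/4},\qquad q_u(\Omega)\ge q_u(L)-Cn^{-1/4},
\]
where $C$ depends only on $\tau$.
\end{theorem}

For deterministic signals, one first rotates $Y$ on both sides by independent uniform orthogonal matrices. Theorems~\ref{t:best} and~\ref{t:entry} are proved in Appendix~\ref{a:design}.

\subsection{Two-sided sketches}

Let $S$ and $S'$ have ranks $\xi_1n$ and $\xi_2p$. After a change of bases, $SYS'^\top$ is a rectangle of entries, and \eqref{e:mask} gives the second row of Table~\ref{tab}.

The pair $(SY,YS'^\top)$ used in single-pass algorithms \cite{CW,TYUC17} becomes a union of full rows and full columns. Its accuracies are $q_w=\xi_1x_1+(1-\xi_1)x_2$ and $q_u=\xi_2y_1+(1-\xi_2)y_2$, for the largest solution of
\begin{equation}\label{e:pair}
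x_1=f(d^2q_u),\quad x_2=f(d^2\xi_2y_1),\quad y_1=f(d^2q_w/\gamma),\quad y_2=f(d^2\xi_1x_1/\gamma).
\end{equation}
Computing the norm of this $2\times2$ block pattern gives
\begin{equation}\label{e:pairrho}
\rho^2=\frac{d^4}{2\gamma}\Big(\xi+\sqrt{\xi^2-4\xi_1\xi_2(1-\xi_1)(1-\xi_2)}\Big).
\end{equation}
When $\xi_1=\xi_2$ is small, this pair needs about twice as many measurements as a row projection to detect a spike.

\subsection{Correlated noise}\label{s:corr}

Suppose the rows of $\sqrt nX$ are independent with covariance $\Sigma$. This case is treated in \cite{YLDW} for strong signals. For a row projection we have $K(Y)=\Pi Y\Sigma^{-1}$. At every signal strength, \eqref{e:fp} becomes
\[
x=f\Big(\frac{d^2}{p}\tr(\Sigma^{-1}Q_u)\Big),\qquad Q_u=f\Big(\frac{\xi d^2x}{\gamma}\Sigma^{-1}\Big),
\]
with $Q_w=x\Pi$. Also $\rho^2=\xi d^4\tr(\Sigma^{-2})/(\gamma p)$.

Row projections are no longer best for detection. Let $\sigma_1\le\sigma_2\le\cdots$ be the eigenvalues of $\Sigma$, and suppose $n$ divides $m$. The nonzero eigenvalues of $K$ are those of a compression of $\cC^{-1}$. By interlacing and \eqref{e:HS} below, every sketch has
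\[
\rho^2\le\lambda^2\|K\|_{\rm HS}^2\le\lambda^2n\sum_{\beta\le m/n}\sigma_\beta^{-2}.
\]
Equality holds if we keep all samples and project them onto the $m/n$ least noisy directions.

\section{Discussion}

The bounds on all estimators use Gaussian noise and uniformly random signals. They are therefore minimax bounds over any larger class, including the class in \cite{YLDW}. If the signal is known to be sparse, or the noise is known to be non-Gaussian, better procedures may exist.

Several questions remain. Our estimator for a general sketch uses the value of $d$, and we have not studied how to estimate it. Theorem~\ref{t:entry} reduces the best design for low-rank approximation to a choice of entries, but we have no closed form for that choice. Finally, the proof uses the independence of the sketch and the signal, so it does not cover measurements chosen adaptively.

\appendix

\section{The sketched spiked model}

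Constants $C,c>0$ depend only on $\tau$, and $O_\eta(\cdot)$ allows dependence on $\eta$ as well. Put $N=n+p$ and $\kappa=\tau^{-1}$, so that $0\preceq K\preceq\kappa I$. Fix the index $i$ and write $\lambda_l=d_l^2/p$ and $\lambda=\lambda_i\le C/N$. The two blocks of $x\in\R^N$ are $x_w$ and $x_u$.

\subsection{The model}

The whitened measurements $z_j=\sqrt n\ip{A_j}{Y}$ are
\begin{equation}\label{e:z}
z_j=\sum_l\sqrt{\lambda_l}\,\ip{A_j}{a_lb_l^\top}+g_j ,
\end{equation}
where $a_l=\sqrt n\,w_l$, $b_l=\sqrt p\,u_l$, and the $g_j$ are independent standard normal variables.

\begin{lemma}[Gaussian signals suffice]\label{l:gauss}
Let $a_l,b_l$ be independent standard Gaussian vectors. Let $(w_l)$ and $(u_l)$ be the polar factors of the matrices with these columns. An event whose probability tends to zero when $z$ is generated from $(a_l,b_l)$ also has this property when $z$ is generated from $(\sqrt n\,w_l,\sqrt p\,u_l)$.
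\end{lemma}

\begin{proof}
The polar factors are uniform frames. The square roots of the two Gram matrices are $\sqrt n\,I+O_P(1)$ and $\sqrt p\,I+O_P(1)$. Hence $|a_l-\sqrt n\,w_l|$ and $|b_l-\sqrt p\,u_l|$ are $O_P(1)$. Given the signals, the two laws of $z$ are therefore $\mathcal N(\mu,I)$ and $\mathcal N(\mu',I)$ with $|\mu-\mu'|=O_P(1)$. By Cauchy--Schwarz, a set of probability $t$ under the first law has probability at most $e^{|\mu-\mu'|^2/2}\sqrt t$ under the second.
\end{proof}

Since $|u_l-b_l/\sqrt p|$ and $|w_l-a_l/\sqrt n|$ are $o_P(1)$, we may prove Theorem~\ref{t:main}(i), (ii) and Theorem~\ref{t:det} for Gaussian signals. We assume Gaussian signals unless stated otherwise. Write $\theta_l=(a_l,b_l)$ and $\theta=(a,b)=\theta_i$, and define
\[
B_j=\sqrt\lambda\begin{pmatrix}0&A_j\\A_j^\top&0\end{pmatrix},\qquad \cS(R)=\sum_jB_jRB_j,\qquad \Xi=\sum_jg_jB_j .
\]
The map $\cS$ is self-adjoint on symmetric matrices and preserves positive semidefiniteness. On block diagonal matrices it acts by $\cS(\diag(R_w,R_u))=\lambda\diag(\Phi(R_u),\Phi^*(R_w))$, and its norm on them is $\rho$. In this notation,
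\[
H=I+\cS(I)-\sum_jz_jB_j=H_0-\Gamma,\qquad H_0=I+\cS(I)-\Xi,\qquad\Gamma=\sum_j(z_j-g_j)B_j .
\]

We record some bounds. We have $\sum_j\ip{A_j}{xv^\top}^2\le\|K\||x|^2|v|^2$, and in the same way $\sum_j\ip{x}{B_jv}^2\le\lambda\kappa|x|^2|v|^2$. So for $R\succeq0$,
\begin{equation}\label{e:tr}
\|\Phi(R)\|,\ \|\Phi^*(R)\|\le\|K\|\tr R,\qquad \|\cS(R)\|\le\lambda\kappa\tr R .
\end{equation}
The entries of $\Phi$ are a rearrangement of those of $K$, and the Gram matrix of the $A_j$ has norm $\|K\|$. Hence
\begin{equation}\label{e:HS}
\|\Phi\|_{\rm HS}=\|K\|_{\rm HS}\le\|K\|\sqrt m,\qquad\Big\|\sum_jc_jB_j\Big\|_F^2\le2\lambda\kappa|c|^2 .
\end{equation}
In particular,
\begin{equation}\label{e:Gam}
\|\Gamma\|_F\le\frac CN\sum_l|\theta_l|^2 .
\end{equation}
Finally, the Sudakov--Fernique inequality gives $\E\|\Xi\|\le\sqrt{\lambda\kappa}(\sqrt n+\sqrt p)\le C$.

\subsection{Resolvents and limiting laws}

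Let $\mathcal F=\bigoplus_{t\ge0}(\mathbb C^m)^{\otimes t}$ be the full Fock space, with creation operators $\ell_j\zeta=e_j\otimes\zeta$. They satisfy $\ell_j^*\ell_{j'}=\delta_{jj'}$. For an operator on $\mathbb C^N\otimes\mathcal F$, let $[\,\cdot\,]_0$ denote its compression to level $t=0$, which is an $N\times N$ matrix. We identify a matrix $R$ with $R\otimes1$. Put
\[
\Lambda=\sum_jB_j\otimes\ell_j,\qquad \Hf=I+\cS(I)-\Lambda-\Lambda^* .
\]
Since $\Lambda^*R\Lambda=\cS(R)$, we have $\Hf=(1-\Lambda)^*(1-\Lambda)$, and so $0\preceq\Hf\preceq C$. For $R\succ0$, expanding $(R^{-1/2}-R^{1/2}\Lambda)^*(R^{-1/2}-R^{1/2}\Lambda)\succeq0$ gives
\begin{equation}\label{e:leh}
\Hf\succeq I+\cS(I)-R^{-1}-\cS(R).
\end{equation}
This is the easy half of Lehner's formula \cite{Leh}.

Let $\nu$ be the compression to level zero of the spectral measure of $\Hf$. For $s>0$ put
\[
M_s=[(\Hf+s)^{-1}]_0=\int\frac{\nu(dx)}{x+s},\qquad Q_s=I-M_s .
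\]
The level-zero component of $(1-\Lambda)\zeta$ is that of $\zeta$. Thus $\Hf+s$ dominates $1+s$ times the projection onto level zero. It follows that $M_s\preceq I/(1+s)$ and $Q_s\succ0$.

The complement of level zero splits into $m$ copies of $\mathbb C^N\otimes\mathcal F$, according to the last tensor factor. The compression of $\Hf$ to this complement is a direct sum of $m$ copies of $\Hf$, and level zero is coupled to the root of copy $j$ by $-B_j$. The Schur complement formula gives $M_s^{-1}=I+\cS(I)+s-\cS(M_s)$, that is,
\begin{equation}\label{e:Qs}
Q_s(I-Q_s)^{-1}=sI+\cS(Q_s).
\end{equation}
As $s\downarrow0$, the matrices $M_s$ increase to $M=\int x^{-1}\nu(dx)\preceq I$. For now, let $Q$ denote $I-M$. It solves \eqref{e:Qs} with $s=0$.

\begin{lemma}[Comparison]\label{l:comp}
Suppose that $0\preceq R\prec I$ and $R(I-R)^{-1}\preceq\cS(R)+E$ for a symmetric matrix $E$. Then $R\preceq Q+\Delta$ for some $\Delta\succeq0$ with $\tr\Delta\le N^{3/4}\|E\|_F^{1/2}$.
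\end{lemma}

\begin{proof}
Define $F_s(Z)=M_s^{1/2}\cS(M_s^{1/2}ZM_s^{1/2})M_s^{1/2}$ on symmetric matrices. This map is self-adjoint and preserves positivity. For $Z_s=Q_sM_s^{-1}\succ0$, equation \eqref{e:Qs} gives $F_s(Z_s)\preceq Q_s\preceq Z_s$. Every symmetric matrix lies between two multiples of $Z_s$, so the powers of $F_s$ are bounded. Hence $\|F_s\|\le1$. The limit $F$, defined with $M$ in place of $M_s$, also has norm at most one.

Put $Z=M^{-1/2}(R-Q)M^{-1/2}$. Then $I-R=M^{1/2}(I-Z)M^{1/2}$, so $Z\prec I$. Subtract the equation for $Q$ from the hypothesis and conjugate by $M^{1/2}$. This gives
\[
(I-Z)^{-1}-I\preceq F(Z)+M^{1/2}EM^{1/2}.
\]
Take the inner product with the positive part $Z_+$. Since $F(Z)\preceq F(Z_+)$, we get
\[
\tr Z_+^2+\tr Z_+^3\le\tr Z_+^2+\|Z_+\|_F\|E\|_F .
\]
As $\tr Z_+^3\ge N^{-1/2}\|Z_+\|_F^3$, we obtain $\|Z_+\|_F\le N^{1/4}\|E\|_F^{1/2}$. Take $\Delta=M^{1/2}Z_+M^{1/2}$.
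\end{proof}

\begin{corollary}\label{c:dyson}
The following hold.
\begin{enumerate}
\item[(a)] The matrix $Q$ is the one defined in Section~\ref{s:det}.
\item[(b)] For $\eta>0$, we have $\int_{[0,\eta]}x^{-1}\tr\nu(dx)\le2N\sqrt\eta$.
\item[(c)] For a second pair $(\lambda',K')$ with $0\preceq K'\preceq\kappa I$ and $\lambda'\le C/N$, we have
$|q_w-q_w'|+|q_u-q_u'|\le C\|\lambda\Phi-\lambda'\Phi'\|^{1/2}$.
\item[(d)] We have $\Hf\succeq Q^2/4$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Taking $E=0$ shows that $Q$ is the largest solution of $R=f(\cS(R))$. Conjugation by $\diag(I_n,-I_p)$ permutes the solutions and preserves order, so it fixes $Q$. Hence $Q$ is block diagonal.

(b) Taking $R=Q_\eta$ and $E=\eta I$ gives $\tr(M-M_\eta)\le N\sqrt\eta$. For $0<x\le\eta$ we have $1/x\le2(1/x-1/(x+\eta))$.

(c) Take $R=Q'$ and $E=(\cS'-\cS)(Q')$, so that $\|E\|_F\le\sqrt N\|\lambda\Phi-\lambda'\Phi'\|$. Then exchange the two pairs.

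(d) Take $R=I-Q/2$ in \eqref{e:leh}. The right side is $\frac12Q(I-Q)^{-1}-\frac12Q(I-Q/2)^{-1}\succeq Q^2/4$.
\end{proof}

We use the following result of Bandeira, Boedihardjo and van Handel \cite[Theorems 2.8 and 2.10]{BBvH}. For a deterministic symmetric matrix $B_0$, let
\[
G=B_0-\sum_jg_jB_j,\quad G_{\rm free}=B_0-\Lambda-\Lambda^*,\quad\sigma^2=\Big\|\sum_jB_j^2\Big\|,\quad v=\max_{|c|=1}\Big\|\sum_jc_jB_j\Big\|_F .
\]
Then for non-real $\omega$,
\begin{equation}\label{e:bbvh}
\big\|\E(G-\omega)^{-1}-[(G_{\rm free}-\omega)^{-1}]_0\big\|\le v^2\sigma^2|\operatorname{Im}\omega|^{-5}.
\end{equation}
Moreover, with probability at least $1-e^{-t^2}$, the spectrum of $G$ lies within distance $C(\sqrt{v\sigma}(\log N)^{3/4}+vt)$ of that of $G_{\rm free}$. In our setting, $\sigma\le C$ and $v\le CN^{-1/2}$ by \eqref{e:tr} and \eqref{e:HS}.

\begin{lemma}\label{l:rmt}
For each $\eta>0$, we have $H_0\succeq Q^2/4-\eta I$ with probability tending to one. For each smooth, bounded and Lipschitz function $\varphi$, and each deterministic $T$ with $\|T\|\le1$,
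\[
\E\tr\big(T\varphi(H)\big)=\int\varphi(x)\tr\big(T\nu(dx)\big)+O_\varphi(\sqrt N).
\]
\end{lemma}

\begin{proof}
The first claim follows from Corollary~\ref{c:dyson}(d) and the spectral statement for $G=H_0-Q^2/4$.

For symmetric matrices, $\|\varphi(H)-\varphi(H_0)\|_F\le\mathrm{Lip}(\varphi)\|\Gamma\|_F$. By \eqref{e:Gam}, replacing $H$ with $H_0$ costs $O_\varphi(\sqrt N)$. The spectrum of $H_0$ lies in a fixed interval except with probability $Ce^{-cN}$, so we may assume that $\varphi$ has compact support. The Helffer--Sj\"ostrand formula writes $\varphi(H_0)$ as an integral of resolvents over a compact set, with a weight bounded by $C_\varphi|\operatorname{Im}\omega|^5$. Then \eqref{e:bbvh} gives $\|\E\varphi(H_0)-\int\varphi\,d\nu\|\le C_\varphi/N$.
\end{proof}

\subsection{The posterior and the kernel of $H$}

Let $\cG$ be the $\sigma$-field generated by $z$, by the other spikes $\theta_l$ with $l\neq i$, and by the randomness of the estimator. The matrix $H$ is $\cG$-measurable.

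\begin{lemma}[The score is nearly linear]\label{l:stein}
Put $\zeta=\theta-\Xi\theta$. Then $H\theta=\zeta-e$, where $\E|e|^4\le C$. Moreover:
\begin{enumerate}
\item[(a)] We have $\E[\zeta\theta^\top\mid\cG]=I$.
\item[(b)] If $D$ is $\cG$-measurable with $\|D\|\le1$ and rank at most $h$, then $\E|D\zeta|^2\le Ch$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma'$ be the contribution of the other spikes to $\Gamma$. The contribution of spike $i$ maps $\theta$ to $\lambda(\Phi(bb^\top)a,\ \Phi^*(aa^\top)b)$. Therefore $H\theta=\zeta-e$ with
\[
e=\lambda\big(\Phi(bb^\top-I)a,\ \Phi^*(aa^\top-I)b\big)+\Gamma'\theta .
\]
We have $\mathrm{Var}(b^\top Rb)\le2\|R\|_F^2$ for every matrix $R$. Apply this to each entry of $\Phi(bb^\top)$, and use the independence of $a$ and $b$. By \eqref{e:HS},
\[
\lambda^2\,\E|\Phi(bb^\top-I)a|^2=\lambda^2\,\E\|\Phi(bb^\top-I)\|_F^2\le2\lambda^2\|\Phi\|_{\rm HS}^2\le C .
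\]
The second block is bounded in the same way. Also $\E|\Gamma'\theta|^2=\E\|\Gamma'\|_F^2\le C$. Thus $\E|e|^2\le C$. Since $e$ is a cubic polynomial in Gaussian variables, hypercontractivity gives $\E|e|^4\le C$.

Let $z'$ be $z$ with the other spikes subtracted, so that $z_j'=\frac12\theta^\top B_j\theta+g_j$. Given $\cG$, the density of $\theta$ is proportional to $e^{-V}$, where
\[
V(x)=\tfrac12|x|^2+\tfrac12\sum_j\big(z_j'-\tfrac12x^\top B_jx\big)^2 .
\]
At $x=\theta$ we have $\nabla V=\zeta$ and $\nabla^2V=I-\Xi+\cS(\theta\theta^\top)$. The polynomial $V$ is at least $|x|^2/2$, so we may integrate by parts. This gives (a), and also $\E[\zeta\zeta^\top\mid\cG]=\E[\nabla^2V\mid\cG]$. Hence
\[
\E|D\zeta|^2=\E\tr(D\,\nabla^2V\,D^\top)\le h\,\E\big(1+\|\Xi\|+\lambda\kappa|\theta|^2\big)\le Ch.\qedhere
\]
\end{proof}

Fix $\eta\in(0,1)$. Let $\psi:\R\to[0,1]$ be smooth, equal to one on $[-\eta/2,\eta/2]$, and supported in $[-\eta,\eta]$. Put $\chi(x)=(1-\psi(x))/x$, so that $|\chi|\le2/\eta$. We split the signal as
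\begin{equation}\label{e:split}
\theta=\bar\theta+\chi(H)H\theta,\qquad\bar\theta=\psi(H)\theta .
\end{equation}

\begin{proposition}[The part of the signal near the kernel]\label{p:ker}
Let $T$ be a deterministic symmetric matrix with $\|T\|\le1$. Put $J_1=\ip{\theta}{T\bar\theta}$ and $J_2=\ip{\bar\theta}{T\bar\theta}$. For $r=1,2$,
\begin{equation}\label{e:ker}
\E J_r=\tr(TQ)+\int\frac{\psi(x)^r}{x}\tr\big(T\nu(dx)\big)+O_\eta(\sqrt N),\qquad\mathrm{Var}(J_r)=O_\eta(N).
\end{equation}
In particular, $|J_r-\tr(TQ)|\le2N\sqrt\eta+o_P(N)$.
\end{proposition}

\begin{proof}
By \eqref{e:split}, we have $J_r=\ip{\theta}{T\theta}-\ip{H\theta}{D_r\theta}$, where
\[
D_1=\chi(H)T,\qquad D_2=\chi(H)T(I+\psi(H)).
\]
These matrices are $\cG$-measurable, with norms at most $4/\eta$. Lemma~\ref{l:stein} gives
\[
\E J_r=\tr T-\E\tr D_r+O_\eta(\sqrt N).
\]
By cyclicity of the trace, $\tr D_r=\tr(T\varphi_r(H))$ with $\varphi_r(x)=(1-\psi(x)^r)/x$. Lemma~\ref{l:rmt} and the identity $\int x^{-1}\nu(dx)=I-Q$ give the formula for the mean.

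Let $\Theta=(\theta_l)_{l\le k}$. By \eqref{e:z} and \eqref{e:HS}, the derivative of $(\Theta,g)\mapsto H$, as a map into the Frobenius norm, is at most $C(N^{-1/2}+|\Theta|/N)$. Since $\psi$ is Lipschitz in that norm,
\[
|\nabla J_r|\le C|\theta|+C_\eta|\theta|^2\big(N^{-1/2}+|\Theta|/N\big).
\]
The Gaussian Poincar\'e inequality gives the variance bound. The last claim follows from Corollary~\ref{c:dyson}(b) and Chebyshev's inequality.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{a:main}

We treat $u_i$; the argument for $w_i$ is the same. Proposition~\ref{p:ker} with $T=\diag(0,I_p)$ shows that
\begin{equation}\label{e:two}
\big|\ip{b}{\bar\theta_u}-pq_u\big|,\ \ \big||\bar\theta_u|^2-pq_u\big|\le2N\sqrt\eta+o_P(N).
\end{equation}

\begin{proof}[Proof of (i)]
Extend $\Pi$ by zero to $\R^N$. By \eqref{e:split} and Lemma~\ref{l:stein},
\[
|\Pi b|\le|\bar\theta_u|+|\Pi\chi(H)\zeta|+2|e|/\eta .
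\]
The matrix $\Pi\chi(H)$ is $\cG$-measurable, with rank $o(N)$ and norm at most $2/\eta$. By Lemma~\ref{l:stein}, the last two terms are $o_P(\sqrt N)$. Now \eqref{e:two} gives $|\Pi b|^2/p\le q_u+C\sqrt\eta+o_P(1)$. Since $\eta$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of (ii)]
\emph{Step 1: the dimension.} With probability tending to one, $\|\Gamma\|_F\le C$ and $H_0\succeq Q^2/4-\eta I$. On this event, every unit vector $x\in\cV$ satisfies
\begin{equation}\label{e:dim}
x^\top\Gamma x=x^\top H_0x-x^\top Hx\ge4\eta-\eta-\eta=2\eta .
\end{equation}
Hence $4\eta^2\dim\cV\le\|\Gamma\|_F^2\le C$.

\emph{Step 2: the vector $\bar\theta$ is close to $\cV$.} It lies in the range of $\Pi_0$. Write $\bar\theta=x'+x''$ with $x'\in\cV$ and $x''\perp\cV$. By the definition of $\cV$, we have $|Qx''|^2\le16\eta|x''|^2$. Let $T$ be the spectral projection of $Q$ for $[0,\eta^{1/3}]$. Then $|(I-T)x''|\le4\eta^{1/6}|x''|$, and so
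\[
|x''|^2=\ip{x''}{\bar\theta}\le|x''|\,|T\bar\theta|+4\eta^{1/6}|x''|\,|\theta| .
\]
Proposition~\ref{p:ker} gives $|T\bar\theta|^2\le\eta^{1/3}N+2N\sqrt\eta+o_P(N)$. Thus $|x''|\le C\eta^{1/6}\sqrt N$ with probability tending to one.

\emph{Step 3: the overlap.} Since $x_u'\in\cV_u$, Step 2 and \eqref{e:two} give, with probability tending to one,
\[
|\Pi_ub|^2\ge2\ip{b}{x'_u}-|x'_u|^2\ge2\ip{b}{\bar\theta_u}-|\bar\theta_u|^2-C\eta^{1/6}N\ge pq_u-C\eta^{1/6}N .
\]
Choose $\eta$ small enough in terms of $\varepsilon$ and $\tau$.
\end{proof}

\begin{proof}[Proof of (iii)]
Here $w$ and $u$ are uniform unit vectors. Given $\hat A$, let $\Pi$ and $\Pi'$ project onto its top $h=\lceil\sqrt n\rceil$ left and right singular vectors. Its other singular values are at most $\|\hat A\|_F/\sqrt h$. By (i),
\[
\ip{\hat A}{wu^\top}\le\|\hat A\|_F\big(|\Pi w|\,|\Pi'u|+h^{-1/2}\big)\le\|\hat A\|_F\big(\sqrt{q_wq_u}+o_P(1)\big).
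\]
Expanding $\|\hat A-wu^\top\|_F^2$ and minimizing over $\|\hat A\|_F$ gives the lower bound.

Let $\Omega$ be the set of extra entries and let $K'$ correspond to the enlarged sketch. Then $K'-K$ has rank at most $|\Omega|$ and norm at most $\kappa$. So $\lambda\|\Phi'-\Phi\|\le\lambda\kappa|\Omega|^{1/2}=o_P(1)$. By Corollary~\ref{c:dyson}(c), the accuracies change by $o_P(1)$.

To construct the estimators we use the extra entries as a core sketch, as in \cite{TYUC19}, and split the noise, as in \cite{RY}. Generate an independent copy $X'$ of $X$. For a small fixed $\delta>0$ put
\[
Y_1=Y+\delta X',\qquad Y_2=Y-X'/\delta .
\]
The noise matrices of $Y_1$ and $Y_2$ are jointly Gaussian and uncorrelated, hence independent. We can compute $L(Y_1)$ and the entries of $Y_2$ in $\Omega$.

The matrix $Y_1/\sqrt{1+\delta^2}$ follows our model with $\lambda$ replaced by $\lambda/(1+\delta^2)$. This changes the accuracies by at most $C\delta$, by Corollary~\ref{c:dyson}(c). Part (ii) therefore gives projections $\Pi_w,\Pi_u$ of bounded rank with
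\[
|\Pi_ww|^2\ge q_w-C\delta,\qquad|\Pi_uu|^2\ge q_u-C\delta,
\]
with probability tending to one.

Let $\hat Y$ equal $\sqrt n\,Y_2$ on $\Omega$ and zero elsewhere. Condition on $w$, $u$ and $Y_1$. For unit vectors $x,v$, the variable $x^\top\hat Yv$ has mean $d\ip xw\ip vu$. Its variance is at most
\[
\sqrt n\Big(d^2\|w\|_\infty^2\|u\|_\infty^2+\frac{C}{n\delta^2}\Big)+\frac C{n\delta^2}=o_P(1).
\]
Applying this to orthonormal bases of the two ranges gives
\[
\|\Pi_w\hat Y\Pi_u-d\,\Pi_wwu^\top\Pi_u\|_F=o_P(1).
\]

By \eqref{e:fp} and \eqref{e:tr},
\begin{equation}\label{e:cmp}
q_w\le Cd^2q_u,\qquad q_u\le Cd^2q_w .
\end{equation}
If $q_w$ and $q_u$ are both at most $\varepsilon$, then $\hat A=0$ and arbitrary unit vectors suffice. Otherwise $q_w$, $q_u$ and $d$ are all bounded below in terms of $\varepsilon$ and $\tau$. In that case take $\delta$ small, set $\hat A=\Pi_w\hat Y\Pi_u/d$, and let $\hat w,\hat u$ be its top singular vectors. Then
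\[
\ip{\hat w}{w}^2=|\Pi_ww|^2+o_P(1),\qquad\ip{\hat u}{u}^2=|\Pi_uu|^2+o_P(1),
\]
and $\|\hat A-wu^\top\|_F^2=1-|\Pi_ww|^2|\Pi_uu|^2+o_P(1)$.
\end{proof}

\section{Proof of Theorem \ref{t:det}}\label{a:det}

\begin{proof}[Proof of (i)]
Assume $\rho\le\rho_0<1$. In this proof, constants may also depend on $\rho_0$. From $\cS(Q)=Q(I-Q)^{-1}$ we get $\tr Q^2\le\ip Q{\cS(Q)}\le\rho\tr Q^2$. So $Q=0$.

\emph{Step 1: a spectral gap.} Put $R_0=\sum_{t\ge0}\cS^t(I)$, so that $\cS(R_0)=R_0-I$. For $t\ge1$, \eqref{e:tr} gives
\[
\|\cS^t(I)\|\le\lambda\kappa\tr\cS^{t-1}(I)\le\lambda\kappa N\rho^{t-1}.
\]
Hence $\|R_0\|\le C$. Taking $R=I+\delta R_0$ in \eqref{e:leh} gives $\Hf\succeq\delta I-\delta^2R_0^2$. For a small constant $\delta$ this is at least $\delta I/2$.

Fix $\eta<\delta/2$. The integral in \eqref{e:ker} then vanishes. With $T=I$ we get $\E|\bar\theta|^2\le C\sqrt N$ and $\mathrm{Var}(|\bar\theta|^2)\le CN$. Thus $\E|\bar\theta|^4\le CN$.

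\emph{Step 2: the posterior second moment.} Let $Z=\E[\theta\theta^\top\mid z]$, and abbreviate $\psi=\psi(H)$. By Lemma~\ref{l:stein},
\[
(I-\psi)Z=\chi(H)\big(I-\E[e\theta^\top\mid z]\big).
\]
Since $\E|e|^2|\theta|^2\le CN$, this gives $\E\|(I-\psi)Z\|_F^2\le CN$. Also $\|\psi Z\psi\|_F\le\tr(\psi Z\psi)=\E[|\bar\theta|^2\mid z]$. The decomposition $Z=\psi Z\psi+\psi Z(I-\psi)+(I-\psi)Z$ and Step 1 now yield
\begin{equation}\label{e:Z}
\E\|Z\|_F^2\le CN .
\end{equation}

\emph{Step 3: the divergence.} Let $\mathbb P_t$ be the law of $z$ with $\lambda$ replaced by $t\in[0,\lambda]$. Bound \eqref{e:Z} holds uniformly in $t$, since decreasing $\lambda$ decreases $\rho$. The I-MMSE identity \cite{GSV} states that for $z=\sqrt t\,\mu+g$,
\[
\frac{d}{dt}\mathrm{KL}(\mathbb P_t\,\|\,\mathbb P_0)=\tfrac12\E\big|\E[\mu\mid z]\big|^2 .
\]
Here $\mu_j=\ip{A_j}{ab^\top}$, so $|\E[\mu\mid z]|^2\le\kappa\|Z\|_F^2$. Therefore $\mathrm{KL}(\mathbb P_\lambda\|\mathbb P_0)\le C\lambda N\le C$. By data processing, every event $\mathcal E$ satisfies
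\[
\mathbb P_\lambda(\mathcal E)\log\big(1/\mathbb P_0(\mathcal E)\big)\le C+\log2 .
\]
This is contiguity for Gaussian signals, and Lemma~\ref{l:gauss} completes the proof.
\end{proof}

\begin{proof}[Proof of (ii)]
The maximum of $\ip R{\cS(R)}$ over symmetric block diagonal $R$ with $\|R\|_F=1$ is $\rho$. Replacing $R$ by $|R|$ does not decrease this form. So there is an eigenvector $R\succeq0$ with $\cS(R)=\rho R$.

Scale it so that $\|R\|=1-1/\rho$. Then $R(I-R)^{-1}\preceq\rho R=\cS(R)$, and Lemma~\ref{l:comp} gives $R\preceq Q$. By \eqref{e:tr},
\[
\rho-1=\|\cS(R)\|\le\lambda\kappa\tr Q .
\]
Together with \eqref{e:cmp}, this gives $q_u\ge c(\rho-1)$.

Apply Theorem~\ref{t:main}(ii) with a fixed $\varepsilon<\liminf q_u$. When the spike is present, $\cV\ne\{0\}$ with probability tending to one. A uniformly random unit vector in $\cV_u$ then has expected squared overlap at least $(q_u-\varepsilon)/h-o(1)$. When the spike is absent, $\Gamma=0$. In that case \eqref{e:dim} shows that $\cV=\{0\}$ with probability tending to one.
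\end{proof}

\section{Proof of Theorem \ref{t:best} and Theorem \ref{t:entry}}\label{a:design}

The noise is white, so $K$ is a projection and $\tr\Phi(I)=\tr K=m$.

\begin{proof}[Proof of Theorem \ref{t:best}]
The bound on $\rho$ follows from \eqref{e:HS}. Write $q=q_u$. By \eqref{e:tr}, we have $\lambda\Phi(Q_u)\preceq d^2qI$, and hence $Q_w\preceq f(d^2q)I$. By concavity of $f$,
\begin{equation}\label{e:chain}
q=\frac1p\tr f\big(\lambda\Phi^*(Q_w)\big)\le f\Big(\frac\lambda p\ip{Q_w}{\Phi(I)}\Big)\le f\Big(\frac{\xi d^2}{\gamma}f(d^2q)\Big).
\end{equation}
For $q>0$, this rearranges to $1+d^2q\,(1+\xi d^2/\gamma)\le\xi d^4/\gamma$. That is the bound $q\le c^2(d,\xi,\gamma)$.

Row projections give equality, as computed before \eqref{e:c}. Conversely, suppose $q=c^2(d,\xi,\gamma)>0$. Then both inequalities in \eqref{e:chain} are equalities. The first forces $Q_u=qI$, by strict concavity. The second forces $Q_w=f(d^2q)I$ on the range $\mathcal R$ of $\Phi(I)$. Since $Q_w=f(\lambda q\Phi(I))$, we get $\Phi(I)=pI$ on $\mathcal R$.

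Now $x^\top\Phi(I)x=\sum_\beta\|K(xe_\beta^\top)\|_F^2$. So $K$ fixes every $xe_\beta^\top$ with $x\in\mathcal R$, and annihilates it when $x\perp\mathcal R$. Thus $K(Y)=\Pi Y$, where $\Pi$ projects onto $\mathcal R$.

For the minimax statement, bound the infimum over frames by the average over uniform frames, and condition on the sketch. Theorem~\ref{t:main}(i) holds along every sequence of sketches, and squared overlaps are bounded. Since $c^2$ is nondecreasing in $\xi$, the upper limit is at most $c^2(d_i,\xi_0,\gamma_0)$. The result of \cite{YLDW} quoted after \eqref{e:c}, applied with $\lfloor m/p\rfloor$ rows, gives the matching lower bound. That result is uniform over frames here, because the uniform projection and the Gaussian noise are rotation invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:entry}]
Let $(v_\alpha)$ and $(v'_\beta)$ be orthonormal eigenbases of $Q_w$ and $Q_u$, with eigenvalues $x_\alpha$ and $y_\beta$. Put
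\[
\pi_{\alpha\beta}=\|K(v_\alpha v_\beta'^\top)\|_F^2\in[0,1].
\]
These numbers sum to $m$. The diagonal entries of $Q(I-Q)^{-1}=\cS(Q)$ in these bases read
\[
\frac{x_\alpha}{1-x_\alpha}=\lambda\sum_\beta\pi_{\alpha\beta}y_\beta,\qquad\frac{y_\beta}{1-y_\beta}=\lambda\sum_\alpha\pi_{\alpha\beta}x_\alpha .
\]

Include each entry $(\alpha,\beta)$ in $\Omega$ independently with probability $\pi_{\alpha\beta}$. Let $\cS_\Omega$ be the map of this sketch, and put
\[
R=\diag\big((x_\alpha),(y_\beta)\big),\qquad E=R(I-R)^{-1}-\cS_\Omega(R).
\]
The matrix $E$ is diagonal with mean zero, and $\E\|E\|_F^2\le2\lambda^2np\le C$. Also $|\Omega|$ has mean $m$ and variance at most $m$. So some realization has $\|E\|_F\le C$ and $|\Omega|\le m+2\sqrt m$.

Delete at most $2\sqrt m$ entries to make $|\Omega|\le m$. This changes $E$ by at most $4\lambda\sqrt m\le C$ in Frobenius norm. Lemma~\ref{l:comp} for $\cS_\Omega$ now gives $R\preceq Q(\Omega)+\Delta$ with $\Delta\succeq0$ and $\tr\Delta\le CN^{3/4}$. Taking the traces of the two diagonal blocks proves the theorem.
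\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AEK} O.~Ajanki, L.~Erd\H os and T.~Kr\"uger. Stability of the matrix Dyson equation and random matrices with correlations. \emph{Probab. Theory Related Fields} 173, 2019.
\bibitem{BBvH} A.~Bandeira, M.~Boedihardjo and R.~van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234, 2023.
\bibitem{BCSvH} A.~Bandeira, G.~Cipolloni, D.~Schr\"oder and R.~van Handel. Matrix concentration inequalities and free probability II. Two-sided bounds and applications. arXiv:2406.11453.
\bibitem{BR} J.~Behne and G.~Reeves. Fundamental limits for rank-one matrix estimation with groupwise heteroskedasticity. \emph{AISTATS}, 2022.
\bibitem{BGN} F.~Benaych-Georges and R.~R. Nadakuditi. The singular values and vectors of low rank perturbations of large rectangular random matrices. \emph{J. Multivariate Anal.} 111, 2012.
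\bibitem{CW} K.~Clarkson and D.~Woodruff. Numerical linear algebra in the streaming model. \emph{STOC}, 2009.
\bibitem{DLS} E.~Dobriban, W.~Leeb and A.~Singer. Optimal prediction in the linearly transformed spiked model. \emph{Ann. Statist.} 48, 2020.
\bibitem{GKKZ} A.~Guionnet, J.~Ko, F.~Krzakala and L.~Zdeborov\'a. Low-rank matrix estimation with inhomogeneous noise. arXiv:2208.05918.
\bibitem{GSV} D.~Guo, S.~Shamai and S.~Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51, 2005.
\bibitem{HRS} J.~W. Helton, R.~Rashidi Far and R.~Speicher. Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints. \emph{Int. Math. Res. Not.}, 2007.
\bibitem{KW} P.~Kacham and D.~Woodruff. Lower bounds on adaptive sensing for matrix recovery. arXiv:2311.17281.
\bibitem{Leh} F.~Lehner. Computing norms of free operators with matrix coefficients. \emph{Amer. J. Math.} 121, 1999.
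\bibitem{LW} Y.~Li and D.~Woodruff. Tight bounds for sketching the operator norm, Schatten norms, and subspace embeddings. \emph{APPROX/RANDOM}, 2016.
\bibitem{MKK} P.~Mergny, J.~Ko and F.~Krzakala. Spectral phase transition and optimal PCA in block-structured spiked models. \emph{ICML}, 2024.
\bibitem{Mio} L.~Miolane. Fundamental limits of low-rank matrix estimation: the non-symmetric case. arXiv:1702.00473.
\bibitem{PKK} A.~Pak, J.~Ko and F.~Krzakala. Optimal algorithms for the inhomogeneous spiked Wigner model. arXiv:2302.06665.
\bibitem{PX} E.~Price and Z.~Xun. Spectral guarantees for adversarial streaming PCA. arXiv:2408.10332.
\bibitem{RY} D.~Garc\'ia Rasines and G.~A. Young. Splitting strategies for post-selection inference. \emph{Biometrika} 110, 2023.
\bibitem{Ree} G.~Reeves. Information-theoretic limits for the matrix tensor product. \emph{IEEE J. Sel. Areas Inform. Theory} 1, 2020.
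\bibitem{Rom} E.~Romanov. On the noise sensitivity of the randomized SVD. arXiv:2305.17435.
\bibitem{SKZ} A.~Saade, F.~Krzakala and L.~Zdeborov\'a. Matrix completion from fewer entries: spectral detectability and rank estimation. \emph{NeurIPS}, 2015.
\bibitem{TYUC17} J.~Tropp, A.~Yurtsever, M.~Udell and V.~Cevher. Practical sketching algorithms for low-rank matrix approximation. \emph{SIAM J. Matrix Anal. Appl.} 38, 2017.
\bibitem{TYUC19} J.~Tropp, A.~Yurtsever, M.~Udell and V.~Cevher. Streaming low-rank matrix approximation with an application to scientific simulation. \emph{SIAM J. Sci. Comput.} 41, 2019.
\bibitem{YLDW} F.~Yang, S.~Liu, E.~Dobriban and D.~Woodruff. How to reduce dimension with PCA and random projections? arXiv:2005.00511.
\bibitem{ZM} Y.~Zhang and M.~Mondelli. Matrix denoising with doubly heteroscedastic noise: fundamental limits and optimal spectral methods. \emph{NeurIPS}, 2024.
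\end{thebibliography}

\end{document}
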